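\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}

\title{Minimal Volume via Finite Barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Alexandrov space of curvature at least $-1$ has at least the volume of any closed hyperbolic manifold bilipschitz to it. This theorem of Storm is given a short proof in every dimension $n\ge 2$. The proof uses barycenters of finite sets in place of spherical volume or measures at infinity, and it assumes no result of Besson-Courtois-Gallot. Their eigenvalue inequality is derived in one paragraph from the inequality of arithmetic and geometric means.
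\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$, and let $\Vol$ denote $n$-dimensional Hausdorff measure. We give a short proof of the main theorem of Storm's paper \cite{St1}.

\vskip 6pt
\noindent\textbf{Theorem \ref{main}.} {\itshape If an Alexandrov space $X$ of curvature at least $-1$ is bilipschitz homeomorphic to a closed hyperbolic $n$-manifold $M$, then
$$\Vol(X)\ge\Vol(M).$$}

Storm deduced this from the value of the spherical volume of $M$, a deep computation of Besson-Courtois-Gallot \cite{BCG1,BCG2}. He later gave a proof for $n\ge3$ which needs only a homotopy equivalence \cite{St2}. It follows the short form \cite{BCG3} of the barycenter method, and it uses Patterson-Sullivan measures on a horoboundary, the Riemannian structure of Otsu-Shioya \cite{OS}, and the eigenvalue inequality of \cite[Appendice B]{BCG2}. The method has since been extended to RCD spaces \cite{CDNPSW}.

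For $n\ge3$ the proof below is also a barycenter argument. It is simpler than these in three ways.

First, the eigenvalue inequality, on which the sharp constant depends and which \cite{St2} quotes, is proven here in a few lines. Sorting the eigenvalues into those above and those below their mean reduces it to $(1-s^2)^{n-1}\le(1-s^2)^2$ for $0\le s\le1$.

Second, the weights have compact support, so every barycenter is that of a finite set. Regularity of the barycenter map follows from the implicit function theorem in finitely many variables. No boundary at infinity, Hilbert space valued map, or differentiation under an integral is needed. The same weights also settle the case $n=2$, where the eigenvalue inequality is false.

Third, all calculus is done on the smooth manifold $M$. Kirchheim's version of Rademacher's theorem replaces the structure theory of Alexandrov spaces, and curvature is used only through the quadruple condition and Bishop's inequality.

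Most of the ideas have earlier sources. The barycenter map and the Cauchy-Schwarz estimate of its derivative are due to Besson-Courtois-Gallot. The closest version to ours is Song's \cite{So1,So2}, which uses weights in $\ell^2(\pi_1M)$ and a potential of the form $\log\cosh$. Exponential test functions of the kind used here appear in \cite{Br,BCG1}. The argument for $n=2$ adapts the conformal method of \cite{Ka,BCG1}. The eigenvalue inequality turns out to be a case of Popoviciu's inequality (Remark \ref{popoviciu}), a connection we have not seen noted before. Our contribution is the proof in Section \ref{inequality} and the reduction of the theorem to the finite computation in Section \ref{analysis}.

\subsection{Sketch of proof}
Write $M=\Hn/\Gamma$. The distance of $X$ induces a measurable Riemannian metric $g$ on $M$ of volume $\Vol(X)$. For each $c>n-1$, Bishop's inequality provides a compactly supported function $u$ on $\Hn$ whose translates satisfy
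$$\sum_{\gamma\in\Gamma}u_\gamma^2=1,\qquad 4\sum_{\gamma\in\Gamma}|du_\gamma|_g^2\le c^2 .$$
We show that any such function forces $\Vol(M)\le (c/(n-1))^n\Vol(M,g)$. For $n\ge3$, send $x$ to the barycenter of an orbit of $\Gamma$ with weights $u_\gamma(x)^2$. This gives a surjection $(M,g)\to M$ with Jacobian at most $(c/(n-1))^n$. For $n=2$, apply Hardy's inequality to $u$.

\section{Preliminaries}

Throughout, $M=\Hn/\Gamma$ is closed and connected, but need not be orientable. Its metric tensor is $g_0$, the distance on $\Hn$ is $d_0$, and $o\in\Hn$ is a basepoint. For a function $u$ on $\Hn$ and $\gamma\in\Gamma$, put $u_\gamma:=u\circ\gamma^{-1}$. A tensor on $M$ and its lift to $\Hn$ have the same name.

\subsection{Alexandrov spaces}
An \emph{Alexandrov space of curvature at least $-1$} is a complete, locally compact length space of finite Hausdorff dimension whose small triangles are no thinner than their comparison triangles in $\mathbb H^2$. Write $\widetilde\angle\,apb$ for the angle at $p$ in the comparison triangle of $a,p,b$. We use two textbook facts, found in \cite[\S2, \S10]{BGP} and \cite[Ch.~10]{BBI}.

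\vskip 4pt
\noindent\emph{Quadruple condition.} Every point has a neighborhood in which any four distinct points satisfy
$\widetilde\angle\,apb+\widetilde\angle\,bpc+\widetilde\angle\,cpa\le2\pi$.

\vskip 4pt
\noindent\emph{Bishop's inequality.} If the space has dimension $n$, then a ball of radius $R$ has volume at most that of a ball of radius $R$ in $\Hn$.

\vskip 4pt
Let $X$ be as in Theorem \ref{main}. Use the bilipschitz homeomorphism to identify $X$ with $M$ as a set. The universal cover $\widetilde X$ is then $\Hn$ with a $\Gamma$-invariant length metric $d$ bilipschitz to $d_0$. Since $\widetilde X$ is complete and locally isometric to $X$, it is an $n$-dimensional Alexandrov space of curvature at least $-1$.

\subsection{Metric differentials}
The following theorem involves no curvature assumption.

\begin{thm}[Kirchheim \cite{Ki}]\label{kirchheim}
Let $f$ be an injective Lipschitz map from an open set $U\subset\mathbb R^n$ to a metric space. For almost every $x\in U$ there is a seminorm $N_x$ on $\mathbb R^n$ with
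$$d\big(f(x+v),f(x+w)\big)=N_x(v-w)+o(|v|+|w|).$$
For Borel sets $A\subset U$,
$$\Vol f(A)=\int_A\frac{\operatorname{Leb}\{v:|v|\le1\}}{\operatorname{Leb}\{v:N_x(v)\le1\}}\,dx .$$
\end{thm}

A \emph{bounded metric} on $M$ is a measurable field $g$ of inner products such that $L^{-2}g_0\le g\le L^2g_0$ almost everywhere, for some constant $L$.

\begin{lem}\label{tensor}
There is a bounded metric $g$ on $M$ such that $\Vol(M,g)=\Vol(X)$, and such that $|d\phi|_g\le1$ almost everywhere for every $1$-Lipschitz function $\phi$ on $\widetilde X$.
\end{lem}

\begin{proof}
Apply Theorem \ref{kirchheim} to the identity $M\to X$ in smooth charts. We obtain a measurable field of norms $N_x$ on $T_xM$, uniformly comparable to the hyperbolic norm. Clearly $|d\phi_x(v)|\le N_x(v)$ wherever both sides exist. If $N_x^2$ is a quadratic form $g_x$, the integrand in Theorem \ref{kirchheim} is $\sqrt{\det g_x}$. So it suffices to check the parallelogram law for $N=N_x$, which is done by a standard argument.

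Let $v,w$ be linearly independent. In a chart, apply the quadruple condition to $p=x$, $a=x+tv$, $b=x-tv$, $c=x+tw$, and let $t\to0$. The angle $\widetilde\angle\,apb$ tends to $\pi$. The other two angles therefore tend to limits whose sum is at most $\pi$, and whose cosines thus have nonnegative sum. By the law of cosines, these cosines are
$$\frac{N(v)^2+N(w)^2-N(v\pm w)^2}{2N(v)N(w)}.$$
Hence $N(v+w)^2+N(v-w)^2\le2N(v)^2+2N(w)^2$. Replacing $(v,w)$ by $(v+w,v-w)$ gives the reverse inequality.
\end{proof}

\section{The Eigenvalue Inequality}\label{inequality}

The next statement is the inequality of \cite[Appendice B]{BCG2} for real hyperbolic space.

\begin{lem}\label{algebra}
Let $n\ge3$, and let $h_1,\dots,h_n\ge0$ have sum at most $1$. Then
$$\prod_{i=1}^n nh_i\ \le\ \prod_{i=1}^n\left(\frac{n(1-h_i)}{n-1}\right)^2 .$$
\end{lem}

\begin{proof}
By increasing $h_1$, we may assume that the sum is $1$. Put $m=n-1$ and $t_i=nh_i-1$. Then $t_i\ge-1$, $\sum t_i=0$, and the claim reads $\prod(1+t_i)\le\prod(1-t_i/m)^2$. Let the positive $t_i$ have sum $ms$, so that the negative ones have sum $-ms$. Each of these two groups has at most $m$ members, and in particular $0\le s\le1$. Pad each group with zeros to size $m$. The inequality of arithmetic and geometric means gives
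$$\prod_{t_i>0}(1+t_i)\le(1+s)^m,\qquad\prod_{t_i<0}(1+t_i)\le(1-s)^m .$$
For numbers $a_i\ge-1$ of a common sign, $\prod(1+a_i)\ge1+\sum a_i$ by induction. Thus
$$\prod_{t_i>0}(1-t_i/m)\ge1-s,\qquad\prod_{t_i<0}(1-t_i/m)\ge1+s .$$
Since $m\ge2$, we conclude that
\[\prod(1+t_i)\le(1-s^2)^m\le(1-s^2)^2\le\prod(1-t_i/m)^2 .\qedhere\]
\end{proof}

\begin{rmk}\label{popoviciu}
For $n=3$ and $\sum h_i=1$, the lemma is Popoviciu's inequality \cite{Po} for the convex function $-\log$. The proof also gives $\prod(1+t_i)\le\prod(1-t_i/m)^m$, which is the same case of a known $n$-variable form of Popoviciu's inequality (see \cite{Gr}).
\end{rmk}

\section{The Analysis}\label{analysis}

Theorem \ref{main} will follow from three propositions. The first constructs a partition of unity, and the other two turn it into a volume bound.

\begin{defn}
Let $g$ be a bounded metric on $M$ and let $c>0$. A \emph{$c$-partition} for $g$ is a compactly supported Lipschitz function $u$ on $\Hn$ such that
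$$\sum_{\gamma\in\Gamma}u_\gamma^2=1\quad\text{everywhere},\qquad 4\sum_{\gamma\in\Gamma}|du_\gamma|_g^2\le c^2\quad\text{almost everywhere}.$$
Both sums are locally finite.
\end{defn}

\begin{prop}\label{partition}
The metric $g$ of Lemma \ref{tensor} has a $c$-partition for every $c>n-1$.
\end{prop}

\begin{proof}
Choose $a$ with $n-1<a<c$, and let $\rho=d(o,\cdot)$. In $\widetilde X$, small balls of equal radius about the points $\gamma o$ are disjoint and have the same positive volume. By Bishop's inequality, the number of $\gamma$ with $d(o,\gamma o)\le R$ is $O(e^{(n-1)R})$. Therefore $S:=\sum_\gamma e^{-a\rho_\gamma}$ converges locally uniformly to a positive continuous $\Gamma$-invariant function.

For $\varepsilon>0$, the function $v:=\max(e^{-a\rho/2}-\varepsilon,0)$ is Lipschitz with compact support. Lemma \ref{tensor} gives $4|dv|_g^2\le a^2e^{-a\rho}$ almost everywhere. As $\varepsilon\downarrow0$, the invariant function $\sum v_\gamma^2$ increases to $S$. The convergence is uniform by Dini's theorem on $M$. Fix $\varepsilon$ so small that $a^2S\le c^2\sum v_\gamma^2$.

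Set $r:=(\sum v_\gamma^2)^{1/2}$, which is positive, invariant and Lipschitz, and set $u:=v/r$. Then $\sum u_\gamma^2=1$, so $\sum u_\gamma\,du_\gamma=0$. Squaring and summing $dv_\gamma=u_\gamma\,dr+r\,du_\gamma$ gives $\sum|dv_\gamma|_g^2=|dr|_g^2+r^2\sum|du_\gamma|_g^2$. Hence
\[4r^2\sum|du_\gamma|_g^2\le4\sum|dv_\gamma|_g^2\le a^2S\le c^2r^2 .\qedhere\]
\end{proof}

\begin{prop}\label{high}
Let $n\ge3$. If a bounded metric $g$ has a $c$-partition $u$, then
$$\Vol(M)\le\left(\frac{c}{n-1}\right)^n\Vol(M,g).$$
\end{prop}

\begin{proof}
The function $\cosh d_0(o,\cdot)$ is linear in the hyperboloid model, so it is smooth and its Hessian equals itself times $g_0$. Its logarithm $\beta$ is therefore smooth, proper and nonnegative, with
\begin{equation}\label{hessian}
\Hess\beta=g_0-d\beta\otimes d\beta,\qquad|d\beta|_{g_0}=\tanh d_0(o,\cdot)<1 .
\end{equation}
For each $x\in\Hn$, the finite sum $\sum_\gamma u_\gamma(x)^2\beta_\gamma$ is thus proper with positive definite Hessian. Let $F(x)$ be its unique critical point:
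\begin{equation}\label{critical}
\sum_\gamma u_\gamma(x)^2\,(d\beta_\gamma)_{F(x)}=0 .
\end{equation}
By the implicit function theorem, $F$ is locally a smooth function of finitely many of the $u_\gamma$. So $F$ is locally Lipschitz, and it is differentiable wherever all the $u_\gamma$ are. By uniqueness $F$ commutes with $\Gamma$, and so descends to a map $M\to M$. Moving $x$ along the geodesic to $F(x)$ gives a homotopy from the identity to this map. Its degree mod $2$ is therefore $1$, and it is onto.

Fix a point $x$ at which $g$ is defined, all the $u_\gamma$ are differentiable, and $4\sum|du_\gamma|_g^2\le c^2$. Almost every point qualifies. By the singular value decomposition, there are a $g$-orthonormal basis $\{e_i\}$ at $x$ and a $g_0$-orthonormal basis $\{f_i\}$ at $F(x)$ with $dF(e_i)=\lambda_if_i$ and $\lambda_i\ge0$. Put
$$h_i:=\sum_\gamma u_\gamma(x)^2\,d\beta_\gamma(f_i)^2,\qquad k_i:=4\sum_\gamma du_\gamma(e_i)^2 .$$
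Then $\sum h_i<1$ and $\sum k_i\le c^2$. Differentiate (\ref{critical}) covariantly in the direction $e_i$ and evaluate on $f_i$. By (\ref{hessian}) and Cauchy-Schwarz,
$$\lambda_i(1-h_i)=-2\sum_\gamma u_\gamma(x)\,du_\gamma(e_i)\,d\beta_\gamma(f_i)\le\sqrt{k_ih_i}.$$
Multiply these $n$ inequalities. Applying the inequality of means to the $k_i$ and Lemma \ref{algebra} to the $h_i$, we get
$$\prod\lambda_i\le\prod\sqrt{k_i}\ \prod\frac{\sqrt{h_i}}{1-h_i}\le\left(\frac{c}{\sqrt n}\right)^n\left(\frac{\sqrt n}{n-1}\right)^n=\left(\frac c{n-1}\right)^n .$$
Finally, $\prod\lambda_i\,\dvol_g=|\operatorname{Jac}F|\,\dvol_{g_0}$, where the Jacobian is taken with respect to $g_0$. The area formula for the Lipschitz surjection $M\to M$ gives $\Vol(M)\le\int_M\prod\lambda_i\,\dvol_g$, which finishes the proof.
\end{proof}

\begin{prop}\label{two}
Let $n=2$. If a bounded metric $g$ has a $c$-partition $u$, then $\Vol(M)\le c^2\Vol(M,g)$.
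\end{prop}

\begin{proof}
For a bounded metric $g'$ on $M$, let
$$E(g'):=\int_{\mathbb H^2}|du|_{g'}^2\,\dvol_{g'}=\int_M\sum_\gamma|du_\gamma|_{g'}^2\,\dvol_{g'} .$$
By hypothesis $4E(g)\le c^2\Vol(M,g)$, so it suffices to prove $\Vol(M)\le4E(g)$. Mollifying in charts gives smooth metrics $g_j$, uniformly comparable to $g_0$, which converge to $g$ almost everywhere. By dominated convergence $E(g_j)\to E(g)$. We may therefore assume that $g$ is smooth. Since $E$ depends only on the conformal class, uniformization lets us assume that $g$ has curvature $-1$. Then $\Vol(M,g)=\Vol(M)$ by Gauss-Bonnet.

Identify the universal cover of $(M,g)$ with the upper half-plane. Using $\sum u_\gamma^2=1$, then integration by parts in $y$, then Cauchy-Schwarz, we find
$$\Vol(M)=\iint\frac{u^2}{y^2}\,dx\,dy=2\iint\frac uy\,\frac{\partial u}{\partial y}\,dx\,dy\le2\Vol(M)^{1/2}E(g)^{1/2}.$$
Hence $\Vol(M)\le4E(g)$.
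\end{proof}

\begin{thm}\label{main}
If an Alexandrov space $X$ of curvature at least $-1$ is bilipschitz homeomorphic to a closed hyperbolic $n$-manifold $M$, then $\Vol(X)\ge\Vol(M)$.
\end{thm}

\begin{proof}
The metric $g$ of Lemma \ref{tensor} has volume $\Vol(X)$. Propositions \ref{partition}, \ref{high} and \ref{two} give $\Vol(M)\le(c/(n-1))^n\Vol(X)$ for every $c>n-1$. Let $c\downarrow n-1$.
\end{proof}

\section{Application to Convex Cores}

For completeness we recall how the volume bound for convex cores follows. The deductions in this section are Storm's \cite[\S5]{St1}, and we claim no simplification of them.

\begin{cor}\label{convex}
Let $C$ be a compact convex $n$-dimensional submanifold, with $C^1$ boundary, of a hyperbolic $n$-manifold. If $C$ is $C^1$-diffeomorphic to a compact hyperbolic manifold $C_0$ with totally geodesic boundary, then $\Vol(C)\ge\Vol(C_0)$.
\end{cor}

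\begin{proof}
With its length metric, $C$ is an Alexandrov space of curvature at least $-1$. By Perelman's doubling theorem, the double of such a space along its boundary has the same curvature bound; a published proof is \cite[Thm.~2.1]{Pe}. The diffeomorphism is bilipschitz, so the double of $C$ is bilipschitz to the double of $C_0$, which is a closed hyperbolic manifold. Apply Theorem \ref{main} and divide by $2$.
\end{proof}

Write $C_Y$ for the convex core of a complete hyperbolic manifold $Y$. By Thurston's hyperbolization theorem, every compact irreducible acylindrical $3$-manifold whose interior has a convex cocompact hyperbolic metric has one as in the next statement.

\begin{cor}
Let $Y_0$ be a convex cocompact hyperbolic $3$-manifold whose core is $3$-dimensional with totally geodesic boundary. Then $\Vol(C_Y)\ge\Vol(C_{Y_0})$ for every complete hyperbolic $3$-manifold $Y$ homotopy equivalent to $Y_0$.
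\end{cor}

\begin{proof}
Pass to corresponding finite covers to make both manifolds orientable. Suppose first that $Y$ is convex cocompact. The closed $\varepsilon$-neighborhood $C$ of $C_Y$ is then a compact convex submanifold with $C^1$ boundary, and is a deformation retract of $Y$ \cite{EM}. Since $C_{Y_0}$ is acylindrical, any compact orientable irreducible $3$-manifold homotopy equivalent to it is homeomorphic, hence diffeomorphic, to it \cite{J}. Apply Corollary \ref{convex} to $C$ and let $\varepsilon\to0$.

If $Y$ is geometrically finite with cusps, then it is a strong limit of convex cocompact manifolds of the same homotopy type \cite{BB}, and the volumes of their cores converge to $\Vol(C_Y)$ \cite{Ta}. If $Y$ is geometrically infinite, then $\Vol(C_Y)=\infty$.
\end{proof}

\section{Concluding Remarks}

\noindent\textbf{1.} A cone-manifold built from simplices of curvature $K\ge-1$, with cone angles at most $2\pi$, is an Alexandrov space of curvature at least $-1$ \cite[\S2]{BGP}. The results on cone-manifolds in \cite[\S6]{St1} therefore follow from Theorem \ref{main} as they do there.

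\vskip 4pt
\noindent\textbf{2.} Propositions \ref{high} and \ref{two} assume nothing about the curvature of $g$, and Proposition \ref{partition} works for any positive $c$ above the volume entropy $h$ of $\widetilde X$. The proof thus gives $h^n\Vol(X)\ge(n-1)^n\Vol(M)$. For a Riemannian metric on $M$, this is the entropy inequality of Besson-Courtois-Gallot. As in \cite{St1}, the case of equality is not treated.

\end{document}
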